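\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RE{{\rm Re\,}}
\def\dom{{\rm dom\,}}
\def\f{\varphi}
\def\e{\varepsilon}
\def\dC{{\mathbb C}}

\begin{document}

\title[Sectorial Operators and the Trotter Formula]
{Sectorial Operators and the Operator-Norm Trotter Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Trotter product formula converges in the \textit{operator norm} for any
finite family of $m$-sectorial operators in a Hilbert space, or in a uniformly smooth Banach
space, whose operator sum is $m$-accretive. No smallness, compactness or commutator condition
is needed. The error is $O(n^{-1/2})$ in Hilbert spaces and $O(n^{-\min(1/2,\,1-1/p)})$ in
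$L^p$, $1<p<\infty$. It is $O(1/n)$ if the adjoint of the sum equals the sum of the adjoints.
These rates are optimal, and the last one extends the theorem of Ichinose, Tamura, Tamura and
Zagrebnov beyond self-adjoint operators and beyond Hilbert spaces. We also remove the
logarithms from the known bounds for accretive perturbations of self-adjoint operators, and we
show that the subordination hypothesis in the theorem of Ichinose, Neidhardt and Zagrebnov
cannot be dropped.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Throughout the paper $X\ne\{0\}$ is a complex Banach space, $X^*$ is its dual with the pairing
$\langle x,\f\rangle$, and $\mathcal L(X)$ is the algebra of bounded operators on $X$, with
identity $I$. We write $\dom A$ for the \textit{domain} of an operator $A$ and $A^*$ for its
\textit{adjoint}; in a Hilbert space this may be read as the Hilbert adjoint. Scalars are
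identified with multiples of $I$. The letters $C,c$ stand for positive constants that may change
from line to line. They never depend on the step $\tau$ or on the number of steps $n$.

\subsection{Sectorial operators and uniformly smooth spaces}

\begin{definition}
An operator $A$ is $m$-accretive if $-A$ generates a $C_0$-semigroup of contractions
$e^{-tA}$. It is $m$-$\alpha$-sectorial, $\alpha\in[0,\pi/2)$, if this semigroup extends to a
holomorphic family of contractions in the sector $|\arg z|<\pi/2-\alpha$. It is $m$-sectorial
if this holds for some $\alpha$.
\end{definition}

In a Hilbert space the $m$-$\alpha$-sectorial operators are exactly the $m$-accretive operators
with numerical range in the sector $|\arg z|\le\alpha$, see \cite{Ka}. A semigroup is called
\textit{holomorphic} if $\sup_{0<t\le1}\|tAe^{-tA}\|<\infty$. This weaker property does not
require contractivity off the real axis.

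The geometry of $X$ enters through the nondecreasing function
\[
\omega(\delta):=\sup\{\|\psi\|:\ \f,\psi\in X^*,\ \|\f\pm\psi\|\le1,\ \|\f\|\ge1-\delta\},
\qquad 0\le\delta\le1 .
\]
It is essentially the inverse of the modulus of convexity of $X^*$, so the following facts are
classical.

\begin{proposition}\label{smooth}\cite[Section 1.e]{LT}.
The space $X$ is uniformly smooth if and only if $\omega(\delta)\to0$ as $\delta\to0$, and then
it is reflexive. In a Hilbert space $\omega(\delta)\le\sqrt{2\delta}$. For $X=L^p$,
$1<p<\infty$, one has $\omega(\delta)\le C_p\,\delta^{\min(1/2,\,1-1/p)}$.
\end{proposition}

\subsection{Operator sums and the product formula}

Let $A_1,\dots,A_m$ be $m$-accretive operators in $X$, and let
\[
H:=A_1+\dots+A_m,\qquad \dom H:=\dom A_1\cap\dots\cap\dom A_m .
\]
For each $j$ choose either the \textit{exponential} factor $T_j(\tau)=e^{-\tau A_j}$ or the
\textit{resolvent} factor $T_j(\tau)=(I+\tau A_j)^{-1}$, and put
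\[
F(\tau):=T_1(\tau)\cdots T_m(\tau).
\]
Since summands may be repeated, symmetric products such as
$e^{-\tau B/2}e^{-\tau A}e^{-\tau B/2}$ are included. We use two conditions on the sum:
\begin{itemize}
\item[$(S)$] $-H$ generates a holomorphic $C_0$-semigroup;
\item[$(S^*_\beta)$] $\dom (H^*)^\beta\subseteq\dom (A_j^*)^\beta$ for $j=1,\dots,m$.
\end{itemize}
Here $0<\beta\le1$, and $\beta<1$ is considered only in reflexive spaces. Condition $(S_1^*)$
says that $H^*=A_1^*+\dots+A_m^*$. Under $(S)$ we fix any $t_0\in(0,\infty)$ and study the error
\[
E_n:=\sup_{0\le t\le t_0}\left\|F(t/n)^n-e^{-tH}\right\| .
\]

\begin{remark}\label{remS}
An $m$-accretive operator $A$ satisfies $\RE\langle Au,\f\rangle\ge0$ for every norming
functional $\f$ of $u\in\dom A$. Hence $H$ is always accretive, and $(S)$ makes it
$m$-accretive. If all $A_j$ are $m$-$\alpha$-sectorial, then $(S)$ is equivalent to the
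$m$-accretivity of $H$. Indeed, $e^{i\theta}H$ is then accretive for $|\theta|<\pi/2-\alpha$, and
the range condition extends from $\theta=0$ to these $\theta$ by connectedness. So $H$ is
$m$-$\alpha$-sectorial, see \cite[Section II.4]{EN}.
\end{remark}

For two non-negative self-adjoint operators with self-adjoint operator sum, Ichinose, Hideo
Tamura, Hiroshi Tamura and Zagrebnov \cite{ITTZ} proved that $E_n=O(1/n)$. Cachia and Zagrebnov
\cite{CZ1} introduced \textit{quasi-sectorial} contractions in order to treat product formulae
for $m$-sectorial operators in the operator norm. Arlinski\u{\i} and Zagrebnov \cite{AZ} showed
that every $m$-sectorial operator in a Hilbert space generates a semigroup of such
contractions. They also gave an explicit bound of order $1/n$ for the Euler formula, which is
the case of a single resolvent factor. For two non-self-adjoint factors, all abstract results
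known to us need a smallness or compactness assumption, see Section \ref{history}.

Our main Theorem \ref{main} dispenses with such assumptions. For $m$-sectorial operators in a
uniformly smooth space it states that
\[
(S)\ \Longrightarrow\ E_n=O(\omega(1/n)),\qquad\qquad
(S),\,(S_1^*)\ \Longrightarrow\ E_n=O(1/n).
\]
The proof uses neither the spectral theorem nor the numerical range of $F(\tau)$. In Section 2
we show that a functional whose norm is almost preserved by $F(\tau)^*$ is almost fixed by the
adjoint of each factor. In Section 3 we deduce from this both a Ritt estimate for $F(\tau)$ and
the error bounds. Section 4 contains the convergence theorems, and Section 5 shows that the two
rates above are sharp.

\section{Products of contractions and the damping condition}

We usually omit the argument $\tau>0$, and we put
\[
J_j:=(I+\tau A_j)^{-1},\qquad Q_j:=I-J_j=\tau A_jJ_j .
\]
Thus $\|Q_j\|\le2$, and $\|Q_ju\|\le\tau\|A_ju\|$ for $u\in\dom A_j$.

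\begin{lemma}\label{algebra}
There are operators $U_i,V_i,W_{ij}\in\mathcal L(X)$, depending on $\tau$, with
$\|U_i\|,\|V_i\|\le6$ and $\|W_{ij}\|\le36$, such that
\begin{gather}
I-T_i=Q_iU_i=U_iQ_i,\qquad I-F=\sum_iQ_iV_i,\label{alg1}\\
\tau Hu-(I-F)u=\sum_iQ_i\Big(\tau A_iu+\sum_jW_{ij}Q_ju\Big),\qquad u\in\dom H.\label{alg2}
\end{gather}
\end{lemma}

\begin{proof}
For $\RE z\ge0$ one has
\[
e^{-z}=\frac1{1+z}+\Big(\frac z{1+z}\Big)^2\Big(e^{-z}-\int_0^1(1+s)e^{-sz}\,ds\Big).
\]
By the Hille--Phillips calculus, an exponential factor therefore has the form
$T_i=J_i+Q_iG_iQ_i$, where $G_i$ commutes with $Q_i$ and $\|G_i\|\le5/2$. A resolvent factor has
this form with $G_i=0$. Put $U_i:=I-G_iQ_i$. Telescoping twice gives
\begin{align*}
I-F&=\sum_i(I-T_i)T_{i+1}\cdots T_m\\
&=\sum_i(I-T_i)-\sum_{i<j}(I-T_i)T_{i+1}\cdots T_{j-1}(I-T_j).
\end{align*}
The first line yields \eqref{alg1}. The second reads
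$I-F=\sum_iQ_i-\sum_{i,j}Q_iW_{ij}Q_j$, where $W_{ii}=G_i$,
$W_{ij}=U_iT_{i+1}\cdots T_{j-1}U_j$ for $i<j$, and $W_{ij}=0$ for $i>j$. Since
$\tau A_iu-Q_iu=Q_i\tau A_iu$, we obtain \eqref{alg2}.
\end{proof}

Every term on the right of \eqref{alg2} begins with some $Q_i$. The following property allows us
to absorb these factors.

\begin{definition}
The product $F$ satisfies the damping condition $(D)$ if for every $\e>0$ there are
$C_\e,\tau_\e>0$ such that
\begin{equation}\label{D}
\|Q_j^*\f\|\le\e\|\f\|+C_\e\|(\zeta-F^*)\f\|
\end{equation}
for all $j$, all $\f\in X^*$, all $\zeta\in\dC$ with $|\zeta|\ge1$, and all $0<\tau\le\tau_\e$.
\end{definition}

We begin with a single factor. For resolvents the next lemma is a quantitative form of the
observation of Bruck and Reich \cite{BR} that firmly nonexpansive maps of a uniformly convex
space are strongly nonexpansive. Exponentials are reduced to resolvents by the Harnack
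inequality.

\begin{lemma}\label{single}
Let $A$ be $m$-accretive, $J=(I+\tau A)^{-1}$ and $Q=I-J$. Suppose that either $T=J$, or
$T=e^{-\tau A}$ and $A$ is $m$-$\alpha$-sectorial. Then for all $\tau>0$, $\eta\in(0,1]$ and
$\f\in X^*$,
\begin{equation}\label{single1}
\|Q^*\f\|\le2\omega(\eta)\Big(\|\f\|+\frac c\eta\big(\|\f\|-\|T^*\f\|\big)\Big),
\end{equation}
where $c=1$ in the first case and $c=c(\alpha)$ in the second. Moreover, $\omega(\eta)\ge\eta$.
\end{lemma}

\begin{proof}
Let the pair $(\f,\psi)$ be admissible in the definition of $\omega(\delta)$, and write
$\f=\|\f\|\f_0$ with $\|\f_0\|=1$. For $s\in[0,1]$ the pair $(s\f+(1-s)\f_0,\,s\psi)$ is
admissible for $\omega(s\delta)$. Hence $\omega(s\delta)\ge s\,\omega(\delta)$. As $\omega(1)=1$,
this gives $\omega(\eta)\ge\eta$. It also gives
\begin{equation}\label{concave}
\omega(\delta)\le\omega(\eta)(1+\delta/\eta),\qquad 0\le\delta\le1 .
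\end{equation}

Now let $\|\f\|=1$. The identity $J=\frac12(I+J)(I+\tau A/2)^{-1}$ shows that
$\|\frac12(\f+J^*\f)\|\ge\|J^*\f\|$. The two functionals
$\frac12(\f+J^*\f)\pm\frac12Q^*\f$ are $\f$ and $J^*\f$, and both lie in the unit ball. Therefore
\begin{equation}\label{firm}
\|Q^*\f\|\le2\,\omega(1-\|J^*\f\|).
\end{equation}
Together with \eqref{concave} this proves \eqref{single1} for $T=J$.

For $T=e^{-\tau A}$ it suffices to show that
\begin{equation}\label{harnack}
1-\|J^*\f\|\le c(\alpha)\,(1-\|T^*\f\|).
\end{equation}
Take a unit vector $x\in X$. The function $h(z):=1-\RE\langle e^{-z\tau A}x,\f\rangle$ is
harmonic and non-negative for $|\arg z|<\pi/2-\alpha$. The map $z\mapsto z^\kappa$, with
$\kappa=\pi/(\pi-2\alpha)$, takes this sector onto the right half-plane. So the Harnack
inequality gives $h(s)\le s^\kappa h(1)$ for $s\ge1$. Since
$JTx=\int_0^\infty e^{-s}e^{-(1+s)\tau A}x\,ds$ and $\|Tx\|\le1$, we get
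\[
1-\|J^*\f\|\le1-\RE\langle JTx,\f\rangle=\int_0^\infty e^{-s}h(1+s)\,ds\le c(\alpha)h(1),
\]
where $c(\alpha)=\int_0^\infty e^{-s}(1+s)^\kappa ds$. The infimum of $h(1)$ over all unit vectors
$x$ equals $1-\|T^*\f\|$, and \eqref{harnack} follows.
\end{proof}

Inequalities of this type pass to products. The argument goes back to Halperin \cite{Hal}; see
\cite{BL}, \cite{BS} for its use in the spectral theory of products of projections in Banach
spaces.

\begin{lemma}\label{product}
Fix $\tau>0$ and $a,b\ge0$. Suppose that
\begin{equation}\label{ab}
\|Q_j^*\f\|\le a\|\f\|+b\,(\|\f\|-\|T_j^*\f\|),\qquad\f\in X^*,
\end{equation}
for every $j$. Then for all $j$, all $\f\in X^*$ and $|\zeta|\ge1$,
\[
\|Q_j^*\f\|\le12m\,\big(a\|\f\|+b\,\|(\zeta-F^*)\f\|\big).
\]
\end{lemma}

\begin{proof}
Put $\f_0:=\f$ and $\f_j:=T_j^*\f_{j-1}$, so that $\f_m=F^*\f$. The norms $\|\f_j\|$ do not
increase, whence
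\[
\|\f_{j-1}\|-\|\f_j\|\le\|\f\|-\|F^*\f\|\le\|(\zeta-F^*)\f\| .
\]
Thus $\|Q_j^*\f_{j-1}\|\le d:=a\|\f\|+b\|(\zeta-F^*)\f\|$. By \eqref{alg1} we also have
$\|\f_j-\f_{j-1}\|\le6d$. Consequently
$\|Q_j^*\f\|\le d+2\|\f-\f_{j-1}\|\le d+12(j-1)d$.
\end{proof}

In a Hilbert space, contractivity off the real axis is not needed for the qualitative statement.

\begin{lemma}\label{hilbert}
Let $X$ be a Hilbert space and let $T_j=e^{-\tau A_j}$ be a holomorphic contraction semigroup.
Then for every $a>0$ there is $b$ such that \eqref{ab} holds for this $j$ and all sufficiently
small $\tau$.
\end{lemma}

\begin{proof}
We drop the index $j$ and use Hilbert adjoints. If the assertion fails, there are $\tau_k\to0$
and unit vectors $\f_k$ with $\|Q(\tau_k)^*\f_k\|\ge a$ and $\|e^{-\tau_kA^*}\f_k\|\to1$. The
functions
\[
g_k(z):=(e^{-z\tau_kA}e^{-z\tau_kA^*}\f_k,\f_k)
\]
are holomorphic and locally uniformly bounded in a sector around $(0,\infty)$. They tend to $1$
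on $(0,1]$. By the Vitali theorem, $g_k(N)\to1$ for every $N>0$. Since
\[
\|J(\tau_k)^*\f_k\|\ge\|e^{-N\tau_kA^*}(I-Q(\tau_k)^*)\f_k\|\ge g_k(N)^{1/2}-C/N
\]
for $N\tau_k\le1$, we conclude that $\|J(\tau_k)^*\f_k\|\to1$. This contradicts \eqref{firm}.
\end{proof}

Finally, in any Banach space the identity
\[
\f=\zeta^{-N}(F^*)^N\f+\sum_{k=0}^{N-1}\zeta^{-k-1}(F^*)^k(\zeta-F^*)\f
\]
gives $\|Q_j^*\f\|\le\|F^NQ_j\|\,\|\f\|+2N\|(\zeta-F^*)\f\|$ for $|\zeta|\ge1$. Hence $(D)$
holds whenever
\begin{equation}\label{AR}
\lim_{N\to\infty}\ \limsup_{\tau\to0}\ \|F(\tau)^NQ_j(\tau)\|=0,\qquad j=1,\dots,m .
\end{equation}

\section{Resolvent estimates for the product}

The reduction of product formulae to resolvents is due to Chernoff \cite{Ch}. Operator-norm
versions were given in \cite{IT} for self-adjoint contractions and in \cite{CZ1} for
quasi-sectorial ones. We need a version for operators satisfying the \textit{Ritt condition}
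\eqref{Ritt}. Its proof follows standard lines and is included for completeness.

\begin{proposition}\label{Chernoff}
Let $S\in\mathcal L(X)$ and $M\ge1$. Suppose that $\mu+S$ is invertible and
\begin{equation}\label{Ritt}
\|(\mu+S)^{-1}\|\le M/|\mu|\qquad\text{whenever }|1+\mu|>1 .
\end{equation}
Let $K$ be $m$-accretive with $\|(\mu+K)^{-1}\|\le M/|\mu|$ for $\RE\mu>0$. Then for $n\ge1$
\[
\|(I-S)^n-e^{-nK}\|\le C(M)\Big(\frac1n+\|(I+nS)^{-1}-(I+nK)^{-1}\|\Big).
\]
\end{proposition}

\begin{proof}
Let $c=1/(8M)$. If $\mu\ne0$ and $|1+\mu|\ge1-c|\mu|$, there is $\mu'$ with $|1+\mu'|>1$ and
$|\mu-\mu'|\le2c|\mu|$. The Neumann series at $\mu'$ then gives $\|(\mu+S)^{-1}\|\le2M/|\mu|$.
Let $\Gamma$ be the convex curve $|1+\mu|+c|\mu|=1$, which lies in the disk $|\mu|\le2$. We have
\[
(I-S)^n-e^{-nS}=\frac1{2\pi i}\int_\Gamma\big((1+\mu)^n-e^{n\mu}\big)(\mu+S)^{-1}d\mu ,
\]
where the contour may pass through $0$ because the integrand is bounded near that point.

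On $\Gamma$ both $|1+\mu|$ and $|e^\mu|$ are at most $e^{-c|\mu|}$, and
$|e^\mu-1-\mu|\le|\mu|^2/2$. So the integrand has norm at most $Mn|\mu|e^{-c(n-1)|\mu|}$. By
convexity, the part of $\Gamma$ where $|\mu|\le k/n$ has length at most $2\pi k/n$. Hence
\[
\|(I-S)^n-e^{-nS}\|\le\frac Cn\sum_{k\ge1}k^2e^{-ck}\le\frac Cn .
\]

Next put $r_1(\lambda)=(\lambda+nS)^{-1}$ and $r_2(\lambda)=(\lambda+nK)^{-1}$. By the Neumann
series, $\|r_i(\lambda)\|\le C/|\lambda|$ for $|\arg\lambda|\le\vartheta$, where $C$ and
$\vartheta>\pi/2$ depend only on $M$. The resolvent identity gives
\[
r_1(\lambda)-r_2(\lambda)=[I+(1-\lambda)r_1(\lambda)]\,[r_1(1)-r_2(1)]\,
[I+(1-\lambda)r_2(\lambda)] .
\]
The outer factors are uniformly bounded on the set
$\{|\lambda|\ge1,\ |\arg\lambda|\le\vartheta\}$. Integrating against $e^\lambda$ along its
boundary, we obtain $\|e^{-nS}-e^{-nK}\|\le C\|r_1(1)-r_2(1)\|$.
\end{proof}

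The next theorem is the central step of the paper.

\begin{theorem}\label{abstract}
Let $X$ be any Banach space, and assume $(S)$ and $(D)$. Then there is a constant $C$ with the
following properties.

{\rm(1)} For every triple $\e,C_\e,\tau_\e$ for which \eqref{D} holds,
\[
E_n\le C\Big(\e+\frac{1+C_\e}n\Big),\qquad n\ge t_0/\tau_\e .
\]
In particular, $E_n\to0$.

{\rm(2)} For all $n$ one has $E_n\le C(1/n+\rho_n)$, where
\[
\rho_n:=\max_{1\le j\le m}\ \sup_{0<t\le t_0}\left\|(I+tH)^{-1}Q_j(t/n)\right\| .
\]
\end{theorem}

\begin{proof}
\textit{Step 1: preparation.}
We adjoin the operator $A_0:=I$ with the factor $T_0:=e^{-\tau}I$, so that $\|Q_0\|\le\tau$. Put
\[
K:=\tau(I+H),\qquad S:=I-e^{-\tau}F,\qquad
[Y]:=\max_{0\le j\le m}\|YQ_j\|\quad(Y\in\mathcal L(X)).
\]
By $(S)$, the semigroup $e^{-t(I+H)}$ is bounded holomorphic. By the closed graph theorem, the
operators $A_j(I+H)^{-1}$ are bounded. Hence there are $\sigma\in(0,\pi/2)$ and $M$, independent
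of $\tau$, such that $R:=(\mu+K)^{-1}$ satisfies
\[
\|R\|\le M/|\mu|,\qquad\|Q_jR\|\le\|\tau A_jR\|\le M\qquad(0\le j\le m)
\]
for $\mu$ in the sector $\Sigma:=\{\mu\ne0:|\arg\mu|\le\pi/2+\sigma\}$.

Since $I-S$ is a contraction, $\widetilde R:=(\mu+S)^{-1}$ exists for $|1+\mu|>1$. Only such
$\mu$ occur below. For $\mu\in\Sigma$ we put
\[
\Delta:=\widetilde R-R=\widetilde R(K-S)R .
\]
Lemma \ref{algebra}, applied to $A_0,\dots,A_m$, provides a constant $L$ such that
\begin{equation}\label{L}
\|YS\|\le L[Y]\quad(Y\in\mathcal L(X)),\qquad\quad
\|\Delta\|\le L[\widetilde R]\quad(\mu\in\Sigma).
\end{equation}
Using \eqref{D} with $\zeta=e^\tau(1+\mu)$ and $\f=Y^*\psi$, $\|\psi\|\le1$, we find that
\begin{equation}\label{DY}
[Y]\le(\e+\tau)\|Y\|+3C_\e\|Y(\mu+S)\|,\qquad\tau\le\min(1,\tau_\e).
\end{equation}
Let $\gamma:=\min(1/2,\sin\sigma)$. Taking $\e=\gamma/(2L)$ in \eqref{DY}, we obtain constants
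$C_0$ and $\tau_*\in(0,1]$ such that
\begin{equation}\label{absorb}
L[Y]\le\gamma\|Y\|+C_0\|Y(\mu+S)\|,\qquad\tau\le\tau_* .
\end{equation}
As $E_n\le2$, it is enough to consider $n\ge t_0/\tau_*$. Then $\tau=t/n\le\tau_*$ for
$0<t\le t_0$.

\textit{Step 2: the Ritt condition.}
If $|\mu|\ge3$, then $\|\widetilde R\|\le3/|\mu|$ because $\|S\|\le2$. If $|\mu|\le3$ and
$\mu\in\Sigma$, then \eqref{L} and \eqref{absorb} give
\[
\|\widetilde R\|\le\|R\|+\|\Delta\|\le M/|\mu|+\tfrac12\|\widetilde R\|+C_0 ,
\]
so $|\mu|\,\|\widetilde R\|\le2M+6C_0$. If $\mu\notin\Sigma$, then $|1+\mu|>1$ implies
$|\mu|^2>-2\,\RE\mu>2|\mu|\sin\sigma$, and hence $\gamma<|\mu|/2$. From
$\mu\widetilde R=I-\widetilde RS$ we get
\[
|\mu|\,\|\widetilde R\|\le1+L[\widetilde R]\le1+\gamma\|\widetilde R\|+C_0,
\]
so $|\mu|\,\|\widetilde R\|\le2(1+C_0)$. Thus \eqref{Ritt} holds uniformly in $\tau\le\tau_*$.

From now on $\mu=1/n$. Then $\|R\|,\|\widetilde R\|\le n$, and Proposition \ref{Chernoff} yields
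\begin{equation}\label{reduce}
\|F(t/n)^n-e^{-tH}\|=e^t\|(I-S)^n-e^{-nK}\|\le\frac Cn\,(1+\|\Delta\|).
\end{equation}

\textit{Step 3: the two estimates.}
By \eqref{L} and \eqref{DY} we have $\|\Delta\|\le L(\e n+t_0+3C_\e)$. In view of
\eqref{reduce}, this proves (1).

For (2) we apply \eqref{absorb} to the error $\Delta$ itself. Since
$\Delta(\mu+S)=I-\mu R-RS$, we have $\|\Delta(\mu+S)\|\le2+L[R]$. Therefore
\[
\|\Delta\|\le L[\widetilde R]\le L[R]+L[\Delta]\le L[R]+\tfrac12\|\Delta\|+C_0(2+L[R]),
\]
and so $\|\Delta\|\le C(1+[R])$. Finally,
\[
\frac Rn=(1+t+tH)^{-1}=\big(I-t(1+t+tH)^{-1}\big)(I+tH)^{-1},
\]
which gives $[R]/n\le2\rho_n+t_0/n$. Now (2) follows from \eqref{reduce}.
\end{proof}

\begin{lemma}\label{rho}
Conditions $(S)$ and $(S^*_\beta)$ imply $\rho_n=O(n^{-\beta})$.
\end{lemma}

\begin{proof}
The moment inequality \cite[Section 6.6]{Haa} shows that $\|B^\nu(I+B)^{-1}\|\le C_\nu$ for
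every $m$-accretive $B$ and $0\le\nu\le1$. We use this for $B=\tau A_j^*$, $\nu=1-\beta$, and for
$B=tH^*$, $\nu=\beta$. When $\beta=1$ these bounds are trivial and need no reflexivity.

Let $\tau=t/n$, $\|\f\|=1$ and $\psi=(I+tH^*)^{-1}\f$. By $(S^*_\beta)$ and the closed graph
theorem,
\begin{align*}
\|Q_j^*\psi\|&\le C\tau^\beta\|(A_j^*)^\beta\psi\|
\le C\tau^\beta\big(\|(H^*)^\beta\psi\|+\|\psi\|\big)\\
&\le C\tau^\beta(t^{-\beta}+1)\le Cn^{-\beta}.\qedhere
\end{align*}
\end{proof}

\section{Operator-norm convergence of the Trotter formula}

\subsection{A brief history}\label{history}

Strong convergence of the product formula is due to Trotter \cite{Tr}. The following
operator-norm results concern two operators $A$ and $B$; see the survey \cite{NSZ} for details.

Let first $A,B\ge0$ be self-adjoint. After the work of Rogava \cite{Ro}, of Neidhardt and
Zagrebnov \cite{NZ}, and of Ichinose and Tamura \cite{IT}, the optimal bound
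\begin{equation}\label{ITTZ}
E_n=O(1/n)
\end{equation}
was proved in \cite{ITTZ} whenever $A+B$ is self-adjoint on $\dom A\cap\dom B$. For the form sum
$H$, Ichinose, Neidhardt and Zagrebnov \cite{INZ} obtained $E_n=O(n^{-(2\beta-1)})$ under the
two conditions
\begin{gather}
\dom H^\beta\subseteq\dom A^\beta\cap\dom B^\beta,\qquad\beta\in(1/2,1),\label{INZ1}\\
\dom A^{1/2}\subseteq\dom B^{1/2}.\label{INZ2}
\end{gather}

For $m$-sectorial operators in a Hilbert space, convergence without a rate was proved under
compactness assumptions in \cite{CZ0}. Cachia, Neidhardt and Zagrebnov \cite{CNZ1},
\cite{CNZ2} considered a self-adjoint $A\ge0$ and an $m$-accretive $B$ with $A$-bound less than
one. Under $(S^*_\beta)$ they found
\begin{equation}\label{CNZ}
E_n=O(n^{-\beta}\ln n).
\end{equation}

In a Banach space, let $A$ and $B$ be $m$-accretive with $e^{-tA}$ holomorphic. Suppose that
$\dom A^\nu\subseteq\dom B$ for some $\nu\in(0,1)$ and that $\dom A^*\subseteq\dom B^*$. Then, by
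\cite{CZ2} (see also \cite{Z}),
\begin{equation}\label{CZ}
E_n=O(n^{-(1-\nu)}\ln n),\quad\text{and}\quad
E_n=O(n^{-1}\ln^2n)\ \text{ if $B$ is bounded}.
\end{equation}

Sections 2.4 and 3.4 of \cite{NSZ} ask whether \eqref{INZ2} is needed, and whether \eqref{CNZ}
and the first bound in \eqref{CZ} are sharp. We answer these questions in Theorems \ref{perturb}
and \ref{formsum}. Our main result is the following extension of \eqref{ITTZ}.

\begin{theorem}\label{main}
Let $X$ be uniformly smooth. Let $A_1,\dots,A_m$ be $m$-sectorial operators whose operator sum
$H$ is $m$-accretive.

{\rm(1)} The product formula converges in the operator norm, and
\[
\sup_{0\le t\le t_0}\left\|\big(e^{-tA_1/n}\cdots e^{-tA_m/n}\big)^n-e^{-tH}\right\|
\le C\,\omega(1/n).
\]
In particular, the error is $O(n^{-1/2})$ in a Hilbert space and $O(n^{-\min(1/2,\,1-1/p)})$ in
$L^p$, $1<p<\infty$.

{\rm(2)} If $H^*=A_1^*+\dots+A_m^*$, the error is $O(1/n)$. More generally, it is
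$O(n^{-\beta})$ under $(S^*_\beta)$.

{\rm(3)} The same bounds hold if some or all of the exponential factors are replaced by
resolvent factors. The operators in the resolvent factors need only be $m$-accretive, provided
that $(S)$ holds.
\end{theorem}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
By Remark \ref{remS}, condition $(S)$ holds in all cases. Lemmas \ref{single} and \ref{product}
show that for every $\eta\in(0,1]$ the inequality \eqref{D} holds for all $\tau>0$, with
\[
\e=24m\,\omega(\eta),\qquad C_\e=24m\,c\,\omega(\eta)/\eta .
\]
Since $\omega(\eta)\to0$ as $\eta\to0$, condition $(D)$ is satisfied. Take $\eta=1/n$ in
Theorem \ref{abstract}(1). As $1/n\le\omega(1/n)$, we get $E_n\le C\omega(1/n)$, and
Proposition \ref{smooth} gives the explicit rates. The bound $O(n^{-\beta})$ follows from
Theorem \ref{abstract}(2) and Lemma \ref{rho}.
\end{proof}

\begin{remark}
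For self-adjoint $A_j$ and $H$, condition $(S_1^*)$ is automatic, so we recover \eqref{ITTZ}
for any number of factors. Passing to adjoints shows that the bound $O(1/n)$ under $(S_1^*)$ also
holds in uniformly convex spaces.
\end{remark}

\subsection{Arbitrary Banach spaces and accretive perturbations}

Under $(S)$ and $(S_1^*)$, no rate slower than $1/n$ can occur, whatever the space.

\begin{theorem}\label{dichotomy}
Let $X$ be any Banach space, and let the $m$-accretive operators $A_j$ satisfy $(S)$ and
$(S_1^*)$. Then
\[
E_n\to0\quad\Longleftrightarrow\quad(D)\quad\Longleftrightarrow\quad E_n=O(1/n).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{abstract}(2) and Lemma \ref{rho}, condition $(D)$ implies $E_n=O(1/n)$.
It remains to derive $(D)$ from $E_n\to0$. By $(S_1^*)$ we have
$\|Q_j^*\psi\|\le C\tau(\|H^*\psi\|+\|\psi\|)$ for $\psi\in\dom H^*$. Hence, for $N\tau\le t_0$,
\[
\|F^NQ_j\|\le2E_N+\|e^{-N\tau H}Q_j\|\le2E_N+C\tau\big(\|He^{-N\tau H}\|+1\big)
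\le2E_N+\frac CN .
\]
This gives \eqref{AR}, and thus $(D)$.
\end{proof}

In the next theorem all factors are exponential, but the summands are only assumed to be
$m$-accretive. For two summands $A$ and $B$, either order of the factors is allowed.

\begin{theorem}\label{perturb}
{\rm(1)} Let $X$ be a Hilbert space and let $(S)$ hold. Suppose that either all the semigroups
$e^{-tA_j}$ are holomorphic, or $H=A+B$ with $e^{-tA}$ holomorphic and
$\dom A\subseteq\dom B$. Then $E_n\to0$, and $(S_\beta^*)$ implies $E_n=O(n^{-\beta})$.

{\rm(2)} Let $X$ be any Banach space and $H=A+B$. Suppose that $e^{-tA}$ is holomorphic, $B$ has
$A$-bound zero, and $\dom A^*\subseteq\dom B^*$. Then $E_n=O(n^{-1+\delta})$ for every
$\delta>0$. If moreover $B^*$ has $A^*$-bound zero, in particular if $B$ is bounded, then
$E_n=O(1/n)$.
\end{theorem}

\begin{proof}
We write $J_A,Q_A,T_A$ and $J_B,Q_B,T_B$ with the obvious meaning. If $\dom A\subseteq\dom B$,
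the identity $Q_B=Q_BQ_A+J_B\tau BJ_A$ and the closed graph theorem give
\begin{equation}\label{dominate}
\|Q_Bx\|\le C(\|Q_Ax\|+\tau\|x\|),\qquad x\in X .
\end{equation}
If $\dom A^*\subseteq\dom B^*$, the same argument for the adjoints gives
\begin{equation}\label{dominate2}
\|YQ_B\|\le C(\|YQ_A\|+\tau\|Y\|),\qquad Y\in\mathcal L(X).
\end{equation}

(1) By Theorem \ref{abstract} and Lemma \ref{rho} it suffices to verify $(D)$. In the first case
this follows from Lemmas \ref{hilbert} and \ref{product}.

In the second case let $\|\f\|=1$ and $d:=\|(\zeta-F^*)\f\|$. Take $a,b$ as in Lemma
\ref{hilbert} for the operator $A$, and let $\tau$ be small. If $F=T_AT_B$, then
$1-\|T_A^*\f\|\le d$, so $\|Q_A^*\f\|\le a+bd$. If $F=T_BT_A$, then $\psi:=T_B^*\f$ satisfies
$\|\psi\|-\|T_A^*\psi\|\le d$ and $\|\zeta\f-T_A^*\psi\|=d$. Hence
\[
\|Q_A^*\f\|\le\|Q_A^*\psi\|+2d\le a+(b+2)d .
\]
So \eqref{D} holds for $Q_A$ in both orders.

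If $I-Q$ is a contraction in a Hilbert space, then
$\|Q^*\f\|^2\le2\,\RE(Q\f,\f)\le2\|Q\f\|$, and the same holds with $Q$ and $Q^*$ interchanged.
Using this before and after \eqref{dominate}, we obtain
\[
\|Q_B^*\f\|\le C\big(\|Q_A^*\f\|^{1/4}+\tau^{1/2}\big)\le\e+C'_\e\|Q_A^*\f\|
\]
for any $\e>0$ and small $\tau$. Since $a$ is arbitrary, \eqref{D} holds for $Q_B$ as well.

(2) Condition $(S)$ holds by \cite[Theorem III.2.10]{EN}. As $B$ has $A$-bound zero, we have
$\|T_BT_A-T_A\|\le\tau\|BT_A\|\to0$ for $\tau\to0$. So for fixed $N$ the operator $F^N$ differs
by $o(1)$ from $T_A^N$ or from $T_A^NT_B$, according to the order of the factors. For $N\tau\le1$
we have $\|T_A^NQ_A\|\le C/N$. By \eqref{dominate2} and \eqref{alg1}, the norms $\|T_A^NQ_B\|$
and $\|T_A^N(I-T_B)\|$ are then also at most $C/N$. This proves \eqref{AR}, and hence $(D)$.

If $B^*$ has $A^*$-bound zero, then $\lambda+A^*+B^*$ is surjective for large $\lambda$, while its
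extension $\lambda+H^*$ is injective. So $(S_1^*)$ holds, and $E_n=O(1/n)$ by Theorem
\ref{dichotomy}.

In general we estimate $\rho_n$ directly. Put $r(\lambda)=(\lambda+H)^{-1}$,
$r_A(\lambda)=(\lambda+A)^{-1}$ and $g(\lambda)=\|r(\lambda)Q_A\|$. By the domain conditions,
there is $c_0\ge1$ such that $\|Ar(\lambda)\|\le c_0$ and $\|r_A(\lambda)Bu\|\le c_0\|u\|$ for
$\lambda\ge1$, $u\in\dom B$. Fix $k>1$ and let $P=k\lambda\,r_A(k\lambda)$. Then
\[
r(\lambda)=r_A(\lambda)-r_A(\lambda)BP\,r(\lambda)
-r_A(\lambda)B\,(I-P)\big[I+(k-1)\lambda r(\lambda)\big]r(k\lambda).
\]
Here $\|r_A(\lambda)BP\|\le k\|Br_A(k\lambda)\|\le1/2$ for $\lambda\ge\lambda_k$, with some
$\lambda_k\ge1$. Moreover, $\|k\lambda(I-P)r(\lambda)\|=\|PAr(\lambda)\|\le c_0$ and
$\|r_A(\lambda)Q_A\|\le2\tau$. Multiplying the identity by $Q_A$ on the right, we get
\[
g(\lambda)\le4\tau+c_1\,g(k\lambda)\quad(\lambda\ge\lambda_k),\qquad c_1:=2c_0(2+c_0).
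\]
We iterate this until the argument reaches $[1/\tau,\infty)$, where $g\le2\tau$. The result is
\[
\lambda g(\lambda)\le6c_1(\lambda\tau)^{1-\delta}\quad(\lambda_k\le\lambda\le1/\tau),
\qquad\delta:=\ln c_1/\ln k .
\]
For $0<\lambda\le\lambda_k$ the resolvent identity gives
$\lambda g(\lambda)\le\lambda_kg(\lambda_k)$. Taking $\lambda=1/t$, $\tau=t/n$ and using
\eqref{dominate2}, we obtain $\rho_n=O(n^{-1+\delta})$. Since $c_1$ does not depend on $k$, the
number $\delta$ can be made arbitrarily small. Theorem \ref{abstract}(2) completes the proof.
\end{proof}

\begin{remark}
In the setting of \eqref{CNZ} one has $\|B(\lambda+A)^{-1}\|\le q<1$ for all $\lambda$ with large
real part, so $(S)$ holds. Thus part {\rm(1)} removes the logarithm from \eqref{CNZ}. The
hypotheses of \eqref{CZ} imply those of part {\rm(2)}, so neither bound in \eqref{CZ} is sharp.
\end{remark}

\section{Sharpness of the rates and of the hypotheses}

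\subsection{The rates}

Direct sums of $2\times2$ matrices were used by Hiroshi Tamura \cite{Ta} to obtain lower bounds
in the self-adjoint case. Non-symmetric blocks show that the rates of Theorem \ref{main} cannot
be improved.

\begin{theorem}\label{sharp}
Let $1\le p<\infty$, and let $r=\min(1/2,\,1-1/p)$ or $r=1$. There are $m$-sectorial operators
$A,B$ in $\ell^p$ such that $\dom A=\dom B$, the sum $H=A+B$ is $m$-sectorial, and
\[
\left\|(e^{-A/n}e^{-B/n})^n-e^{-H}\right\|\ge c\,n^{-r}\qquad\text{for all large }n .
\]
If $r=1$, then also $H^*=A^*+B^*$. If $p=2$, then $H$ is self-adjoint.
\end{theorem}

\begin{proof}
Put $s=\min(p,2)$, so that $1-r\le1/s$. In $\dC^2$ with the $p$-norm, let $e_0,e_1$ be the
standard basis if $p\le2$, and let $e_0=(1,1)$, $e_1=(1,-1)$ if $p>2$. Let $x=x_0e_0+x_1e_1$ be a
unit vector with norming functional $\f$. Then
\begin{equation}\label{block}
c|x_1|^s\le\RE\langle x_1e_1,\f\rangle\le|\langle x_1e_1,\f\rangle|\le C|x_1|^s .
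\end{equation}
Indeed, for $p\le2$ the pairing equals $|x_1|^p$. For $p>2$ and $x=(u,v)$ it equals
$\frac12(u-v)(|u|^{p-2}\bar u-|v|^{p-2}\bar v)$. This number has real part at least
$\frac14(|u|^{p-2}+|v|^{p-2})|u-v|^2$ and modulus at most $C|u-v|^2$.

In the basis $e_0,e_1$ define, for $N=1,2,\dots$,
\[
D_N=\begin{pmatrix}1&0\\0&1+N\end{pmatrix},\qquad
W_N=\e\begin{pmatrix}0&N^{1-r}\\1&0\end{pmatrix}.
\]
For a unit vector $x$ we have
\[
\|W_Nx\|\le C\e(1+N^{1/s}|x_1|)\le C\e(1+N|x_1|^s).
\]
Fix a small $\e>0$. By \eqref{block}, the numbers $\langle(D_N\pm W_N)x,\f\rangle$ then lie in a
sector $|\arg z|\le\alpha<\pi/2$ independent of $N$. Also $\|W_Nx\|\le\frac12\|D_Nx\|$. Hence the
$\ell^p$-sums
\[
A=\bigoplus_N(D_N+W_N),\qquad B=\bigoplus_N(D_N-W_N)
\]
are $m$-sectorial and have the same domain as $\bigoplus_ND_N$. Their sum $H=2\bigoplus_ND_N$ is
$m$-sectorial, and $\|e^{-H}\|\le e^{-2}$ by \eqref{block}. For $r=1$ the operator
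$\bigoplus_NW_N$ is bounded, so $H^*=A^*+B^*$.

Consider the block $N=n$. A single diagonal similarity transforms the two matrices
$(D_n\pm W_n)/n$ into $(\frac1n+\frac12)I+Z_\pm$, where
\[
Z_\pm=\begin{pmatrix}-1/2&\pm q\\ \pm q&1/2\end{pmatrix},\qquad q^2=\e^2n^{-1-r}.
\]
We have $Z_\pm^2=k^2I$ with $k^2=\frac14+q^2$, and so
$e^{-Z_\pm}=\cosh k-Z_\pm k^{-1}\sinh k$. The matrix $e^{-Z_+}e^{-Z_-}$ has determinant $1$.
Computing its trace, we find that its eigenvalues $e^{\pm y}$ satisfy
\[
\cosh y=\cosh2k-2q^2\,\frac{\sinh^2k}{k^2}
=\cosh1+\big(2\sinh1-8\sinh^2\tfrac12\big)q^2+O(q^4).
\]
Thus $y=1+\kappa q^2+O(q^4)$ with $\kappa=2-4\tanh\frac12>0$. It follows that
$(e^{-A/n}e^{-B/n})^n$ has the eigenvalue
\[
e^{-2+n(y-1)}=\exp\big(-2+(\kappa\e^2+o(1))\,n^{-r}\big).
\]
Comparing this with $\|e^{-H}\|\le e^{-2}$ proves the lower bound.
\end{proof}

\subsection{Form sums}

The operator sum in Theorem \ref{main} cannot be replaced by a form sum satisfying
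\eqref{INZ1}, however close $\beta$ is to $1$.

\begin{theorem}\label{formsum}
There are non-negative self-adjoint operators $A,B$ in a separable Hilbert space whose form sum
$H$ is densely defined and satisfies $\dom H^\beta\subseteq\dom A^\beta\cap\dom B^\beta$ for
every $\beta\in(0,1)$, while
\[
\left\|(e^{-tA/n}e^{-tB/n})^n-e^{-tH}\right\|\ge1-e^{-2t}\qquad\text{for all }t>0,\ n\ge1 .
\]
\end{theorem}

\begin{proof}
Let $\Lambda$ be multiplication by $e^x$ in $\mathfrak h=L^2(1,\infty)$, and let $v(x)=1/x$. Then
$\|v\|=1$ and $v\notin\dom\Lambda^{1/2}$. As in the construction of the Kre\u{\i}n extension,
consider the closed form
\[
\mathfrak a[u+\xi v]:=\|\Lambda^{1/2}u\|^2,\qquad u\in\dom\Lambda^{1/2},\ \xi\in\dC .
\]
Let $\Lambda_0\ge0$ be the associated operator, so that $\Lambda_0v=0$. We claim that
\begin{equation}\label{frac}
\|\Lambda_0^\beta u\|\le C_\beta\|\Lambda^\beta u\|,\qquad u\in\dom\Lambda^\beta,\quad0<\beta<1 .
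\end{equation}

For $\lambda>0$ put $\Theta=\Lambda(\Lambda+\lambda)^{-1}$. With respect to the form
$\mathfrak a+\lambda$, the vector $\Theta v=v-\lambda(\Lambda+\lambda)^{-1}v$ is orthogonal to
$\dom\Lambda^{1/2}$ and has squared norm $\lambda(\Theta v,v)$. Hence
\[
(\Lambda_0+\lambda)^{-1}u=(\Lambda+\lambda)^{-1}u
+\frac{(u,\Theta v)}{\lambda(\Theta v,v)}\,\Theta v .
\]
The multiplier $\Theta$ is at least $1/2$ for $x\ge\ln\lambda$ and at most $\lambda^{-1/2}$ for
$x\le\frac12\ln\lambda$. So for $b>0$ and $\lambda\ge e^2$,
\[
\frac{4^{-b}}{\ln\lambda}\le\|\Theta^bv\|^2\le\lambda^{-b}+\frac2{\ln\lambda}
\le\frac{C_b}{\ln\lambda}.
\]
Choose $a\in(\beta,1)$. For $\lambda\ge e^2$ we obtain
\[
\|\Lambda_0(\Lambda_0+\lambda)^{-1}u\|\le\|\Theta u\|
+\|\Theta^au\|\,\frac{\|\Theta^{1-a}v\|\,\|\Theta v\|}{\|\Theta^{1/2}v\|^2}
\le C_a\|\Theta^au\| .
\]
For $\lambda\le e^2$ the final bound is obvious, since then $\Theta\ge(1+e)^{-1}$. Now square
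this bound and integrate it against $\lambda^{2\beta-1}d\lambda$. The spectral theorem and the
formula
\[
\int_0^\infty\lambda^{2\beta-1}\Big(\frac y{y+\lambda}\Big)^{2b}d\lambda
=c_{b,\beta}\,y^{2\beta},\qquad b>\beta,\ y\ge0,
\]
used with $b=1$ and $b=a$, give \eqref{frac}.

For a unit vector $f\in\dC^2$ let $P_f$ be the orthogonal projection onto $\dC f$. In
$\mathfrak h\otimes\dC^2$ put
\[
\Lambda(f):=\Lambda_0\otimes P_f+\Lambda\otimes(I-P_f).
\]
Its form domain is $(\dom\Lambda^{1/2}\otimes\dC^2)\dotplus\dC(v\otimes f)$, and its form extends
that of $\Lambda\otimes I$. Let $f_0=(1,0)$ and $f_k=(\cos\frac1k,\sin\frac1k)$ for $k\ge1$, and
define
\[
A=\bigoplus_{k\ge1}\Lambda(f_0),\qquad B=\bigoplus_{k\ge1}\Lambda(f_k).
\]
Since $f_0$ and $f_k$ are linearly independent, the two form domains in each block intersect in
$\dom\Lambda^{1/2}\otimes\dC^2$. Therefore $H=2\bigoplus_k\Lambda\otimes I\ge2$, and the domain
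inclusions follow from \eqref{frac}.

In the $k$-th block, the unit vector $w=v\otimes f_0$ is fixed by $e^{-\tau A}$. It lies within
$1/k$ of $v\otimes f_k$, which is fixed by $e^{-\tau B}$. Hence
$\|(e^{-\tau A}e^{-\tau B})^nw-w\|\le2n/k$. Letting $k\to\infty$, we get
$\|(e^{-\tau A}e^{-\tau B})^n\|=1$, whereas $\|e^{-tH}\|\le e^{-2t}$.
\end{proof}

\section{Conclusion}

\noindent We close with four comments.

(a) In a Hilbert space, the Trotter formula converges in the operator norm for all $m$-sectorial
operators whose operator sum is $m$-accretive. The self-adjoint rate \eqref{ITTZ} does not carry
over unconditionally. By Theorems \ref{main} and \ref{sharp}, the optimal general rate is
$n^{-1/2}$, and the identity $H^*=A_1^*+\dots+A_m^*$ restores the rate $1/n$.

(b) In $L^p$ the optimal general rate is $n^{-\min(1/2,\,1-1/p)}$. For $p=1$, Theorem \ref{sharp}
shows that convergence can fail, so Theorem \ref{main}(1) needs some assumption on the space. We
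do not know whether $m$-sectorial operators satisfying $(S)$ and $(S_1^*)$ obey $E_n=O(1/n)$ in
every Banach space. Theorem \ref{dichotomy} reduces this question to condition $(D)$.

(c) Theorem \ref{perturb} shows that the bounds \eqref{CNZ} and \eqref{CZ} are not sharp.
Theorem \ref{formsum} shows that without \eqref{INZ2} the result of \cite{INZ} fails, to the
extent that there may be no operator-norm convergence at all.

(d) Quasi-sectoriality is used in \cite{CZ1} to bound $n\|F^n-F^{n+1}\|$, which for a contraction
amounts to the Ritt condition. In the proof of Theorem \ref{abstract} this condition comes from
$(S)$ and $(D)$ instead of a localization of the numerical range. This is why the argument applies
outside Hilbert spaces.

\end{document}
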